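\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sg}{\Sigma}
\newcommand{\n}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dV}{\,dV_g}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Pointwise decoupling for the singular Toda system]
{The Moser-Trudinger inequality for the singular Toda system by pointwise decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sharp Moser-Trudinger inequality of Battaglia and Malchiodi for the singular
Toda system. Each component is replaced by an explicit piecewise linear majorant, to which the scalar
inequality is applied. This leaves an $L^1$ error, which is cancelled by adding bounded functions to the
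two components. Neither blow-up analysis nor duality is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(\Sg,g)$ be a closed connected surface, and let $\ov u$ denote the mean value of a function
$u$ on it. The Moser-Trudinger inequality (\cite{tru}, \cite{mos}; see \cite{fon} for arbitrary closed
surfaces) asserts that, for some $C=C(\Sg,g)$,
\begin{equation}\label{eq:mt}
16\pi\log\int_\Sg e^{u-\ov u}\dV\le\int_\Sg|\n u|^2\dV+C,\qquad u\in H^1(\Sg).
\end{equation}
Conical singularities lead one to insert in the first integral a weight $\wt h$ which behaves like
$d(\cdot,p_j)^{2\alpha_j}$, $\alpha_j>-1$, near finitely many points $p_j$. Chen \cite{chen} and Troyanov
\cite{tro} found the best constant in this situation:
\begin{equation}\label{eq:mtsing}
16\pi\min\Big\{1,1+\min_j\alpha_j\Big\}\log\int_\Sg\wt h\,e^{u-\ov u}\dV\le\int_\Sg|\n u|^2\dV+C,
\qquad u\in H^1(\Sg).
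\end{equation}

\medskip

\noindent We are concerned with the analogous question for the singular $SU(3)$ Toda system, which
describes vortices in non-abelian Chern-Simons theory (\cite{tar}, \cite{yang}). When $\Sg$ has unit area,
its solutions correspond to the critical points of
\[
J_\rho(u_1,u_2)=\int_\Sg Q(u_1,u_2)\dV-\sum_{i=1}^2\rho_i\log\int_\Sg\wt h_ie^{u_i-\ov{u_i}}\dV,
\]
where
\[
Q(u_1,u_2)=\frac13\left(|\n u_1|^2+|\n u_2|^2+\n u_1\cdot\n u_2\right)
\]
and, for given distinct points $p_1,\dots,p_m\in\Sg$,
\begin{equation}\label{eq:hi}
\wt h_i\text{ is positive and continuous on }\Sg\setminus\{p_1,\dots,p_m\},\qquad
\wt h_i\simeq d(\cdot,p_j)^{2\alpha_{i,j}}\text{ near }p_j.
\end{equation}
The parameters for which $J_\rho$ is bounded below were determined by Jost and Wang \cite{jw} when there
are no singular points, and by Battaglia and Malchiodi in general. Our purpose is to give a simple proof
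of the latter result.

\begin{thm}[\cite{bm}, Theorem 1.1]\label{t:main}
Let $\wt h_1,\wt h_2$ satisfy \eqref{eq:hi} with all $\alpha_{i,j}>-1$, and put
$\beta_i=\min\{1,1+\min_j\alpha_{i,j}\}$. There is a constant $C$ such that
\begin{equation}\label{eq:main}
4\pi\sum_{i=1}^2\beta_i\log\int_\Sg\wt h_ie^{u_i-\ov{u_i}}\dV\le\int_\Sg Q(u_1,u_2)\dV+C,
\qquad u_1,u_2\in H^1(\Sg).
\end{equation}
Neither of the coefficients $4\pi\beta_1$, $4\pi\beta_2$ can be increased.
\end{thm}

\noindent The proof in \cite{bm}, like the one in \cite{jw}, studies the blow-up of minimizers of
subcritical functionals. Besides \eqref{eq:mtsing}, it uses a concentration-compactness theorem, the
Poho\v zaev identity of \cite{lwz} and the local inequality of \cite{as}. Battaglia \cite{bat} extended the
theorem to more general systems with the same tools.

The closest earlier work in spirit is that of Shafrir and Wolansky \cite{sw1}, \cite{sw2}, who treat
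systems without singular weights through the dual, logarithmic Hardy-Littlewood-Sobolev, inequalities. For
the Toda system this too gives a reduction to the scalar case, and it is the shortest earlier route that we
know. One passes from functions to densities by Legendre transform, discards the interaction of the two
densities by a lower bound on the Green function, and applies the dual form of the scalar inequality.

\medskip

\noindent Our observation is that the components can be separated at each point of $\Sg$, with no
transform at all. The functions
\begin{equation}\label{eq:v}
v_1=u_1+\frac13(u_2-u_1)^+,\qquad v_2=u_2+\frac13(u_1-u_2)^+
\end{equation}
satisfy $v_i\ge u_i$ and $|\n v_1|^2+|\n v_2|^2\le4Q(u_1,u_2)$. Hence \eqref{eq:mtsing}, applied to $v_1$
and $v_2$, gives \eqref{eq:main} with the critical coefficients, up to an $L^1$ term caused by the change in
the mean values. That term disappears when the same estimate is applied to $(u_1-\phi,u_2+\phi)$, where
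$\phi$ solves a Poisson equation with bounded right-hand side.

We have not found \eqref{eq:v} in the literature. The completion of the square behind it is standard, and
its consequence $4Q\ge|\n u_i|^2$ is used in \cite{bm}. It is also standard to modify the linear part of a
Liouville functional by a translation (see for instance the introduction of \cite{lsw}). Here the
translation is chosen depending on $(u_1,u_2)$, so that it cancels a nonlinear term.

The proof of \eqref{eq:main} consists of Lemma \ref{l:dec}, Proposition \ref{p:rem} and the computation in
Section \ref{s:opt}. To show that nothing deeper than \eqref{eq:mt} is involved, we also derive
\eqref{eq:mtsing} from \eqref{eq:mt} in Section \ref{s:prel}.

\section{Notation and preliminaries}\label{s:prel}

\noindent Multiplying $g$ by a constant affects only the value of $C$ in the inequalities above, so we
take $|\Sg|=1$. We write $x^+=\max\{x,0\}$, and $a\simeq b$ when $a/b$ lies between two positive constants.
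The letter $C$ stands for constants, not always the same, which depend only on $\Sg$, $g$ and the weights.
Note that $0<\beta_i\le1$, with the convention $\beta_i=1$ if $m=0$. By a \emph{conformal disk} at $p$ we
mean the set $D=\{|z|<1\}$, where $z$ is an isothermal coordinate with range $\{|z|<2\}$ and $z(p)=0$.

We need one linear fact. If $f\in L^q(\Sg)$ with $1<q<\infty$, the equation $-\Delta\phi=f-\ov f$ has a
unique solution $\phi\in W^{2,q}(\Sg)$ with $\ov\phi=0$, which we call the \emph{potential} of $f$. By the
$W^{2,q}$ estimate, the Sobolev embedding and integration by parts,
\begin{equation}\label{eq:pot}
\|\phi\|_{L^\infty}+\|\n\phi\|_{L^2}\le C_q\|f\|_{L^q},\qquad
\int_\Sg\n\phi\cdot\n v\dV=\int_\Sg f\,(v-\ov v)\dV
\end{equation}
for every $v\in H^1(\Sg)$.

The scalar inequality \eqref{eq:mtsing} will be used in the following form.

\begin{thm}[\cite{chen}, \cite{tro}]\label{t:scalar}
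For $i\in\{1,2\}$ and every $v\in H^1(\Sg)$,
\[
4\pi\beta_i\log\int_\Sg\wt h_ie^v\dV\le\frac14\int_\Sg|\n v|^2\dV+4\pi\beta_i\,\ov v+C.
\]
\end{thm}

\noindent A reader who is content to quote this result, as is done in \cite{bm}, can go on to Section
\ref{s:rem}. The radial stretching in the proof comes from \cite{as}; it was applied to non-radial
functions in \cite{dl}.

\begin{proof}
Write $\beta=\beta_i$. If $\beta=1$, then $\wt h_i$ is bounded and \eqref{eq:mt} applies. Otherwise
$\wt h_i\le C\sum_jd(\cdot,p_j)^{2\beta-2}$. A sum of $m$ terms is at most $m$ times the largest one, so
it suffices, given $p\in\Sg$, to prove the inequality for one weight $k\simeq d(\cdot,p)^{2\beta-2}$ in
place of $\wt h_i$.

Let $D$ be a conformal disk at $p$. Let $S$ be the Lipschitz homeomorphism of $\Sg$ given by
$S(z)=z|z|^{1/\beta-1}$ in $D$ and by the identity elsewhere, and let $k\dV$ be the image of $dV_g$ under
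$S$. The Euclidean Jacobian of $S^{-1}$ in $D$ is $\beta|z|^{2\beta-2}$. Thus
$k\simeq d(\cdot,p)^{2\beta-2}$ on $\Sg$, and $k\in L^q(\Sg)$ for some $q>1$.

In the conformal coordinates $z=e^{t+\sqrt{-1}\,\theta}$, the map $S$ is
$(t,\theta)\mapsto(t/\beta,\theta)$. For smooth $v$ we therefore have
\[
\int_D|\n(v\circ S)|^2\dV=\int_0^{2\pi}\!\!\int_{-\infty}^0
\left(\frac{v_t^2}\beta+\beta v_\theta^2\right)dt\,d\theta\le\frac1\beta\int_D|\n v|^2\dV,
\]
and \eqref{eq:mt} for $v\circ S$, multiplied by $\beta/4$, yields
\begin{equation}\label{eq:k}
4\pi\beta\log\int_\Sg ke^v\dV\le\frac14\int_\Sg|\n v|^2\dV+4\pi\beta\int_\Sg kv\dV+C.
\end{equation}
By density and Fatou's lemma this holds for all $v\in H^1(\Sg)$. Let $\phi$ be the potential of
$8\pi\beta k$. By \eqref{eq:pot}, $\phi$ is bounded and
\[
\frac14\int_\Sg|\n(v-\phi)|^2\dV\le\frac14\int_\Sg|\n v|^2\dV-4\pi\beta\int_\Sg k\,(v-\ov v)\dV+C.
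\]
Since $\ov k=1$, inequality \eqref{eq:k} for $v-\phi$ gives the claim.
\end{proof}

\section{A Moser-Trudinger inequality with a remainder}\label{s:rem}

\noindent We first obtain \eqref{eq:main}, already with the critical coefficients, up to a term of lower
order.

\begin{pro}\label{p:rem}
If $u_1,u_2\in H^1(\Sg)$ have zero mean, then
\[
4\pi\sum_{i=1}^2\beta_i\log\int_\Sg\wt h_ie^{u_i}\dV\le\int_\Sg Q(u_1,u_2)\dV
+\frac{4\pi}3\int_\Sg|u_1-u_2|\dV+C.
\]
\end{pro}

\noindent The proposition rests on the following pointwise estimate.

\begin{lem}\label{l:dec}
For $u_1,u_2\in H^1(\Sg)$, the functions $v_1,v_2$ in \eqref{eq:v} belong to $H^1(\Sg)$ and satisfy
\[
|\n v_1|^2+|\n v_2|^2\le4Q(u_1,u_2)\qquad\text{a.e. on }\Sg.
\]
\end{lem}

\begin{proof}
Recall that if $w\in H^1(\Sg)$, then $w^+\in H^1(\Sg)$, with $\n w^+=\n w$ a.e. on $\{w\ge0\}$ and
$\n w^+=0$ a.e. on $\{w\le0\}$. So, almost everywhere on $\{u_1\ge u_2\}$, we have $\n v_1=\n u_1$ and
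$\n v_2=\frac13(\n u_1+2\n u_2)$, whence
\[
4Q(u_1,u_2)=|\n u_1|^2+\frac13|\n u_1+2\n u_2|^2=|\n v_1|^2+3|\n v_2|^2.
\]
On $\{u_2\ge u_1\}$ the same identity holds with the indices exchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rem}]
We use $u_i\le v_i$, then Theorem \ref{t:scalar} for each $v_i$:
\[
4\pi\sum_{i=1}^2\beta_i\log\int_\Sg\wt h_ie^{u_i}\dV\le
\frac14\int_\Sg\left(|\n v_1|^2+|\n v_2|^2\right)dV_g+4\pi(\beta_1\ov{v_1}+\beta_2\ov{v_2})+C.
\]
The first term on the right is at most $\int_\Sg Q(u_1,u_2)\dV$ by Lemma \ref{l:dec}. For the second,
$\ov{v_i}\ge0$, $\beta_i\le1$ and $v_1+v_2=u_1+u_2+\frac13|u_1-u_2|$ give
\[
\beta_1\ov{v_1}+\beta_2\ov{v_2}\le\ov{v_1}+\ov{v_2}=\frac13\int_\Sg|u_1-u_2|\dV.\qedhere
\]
\end{proof}

\noindent Before removing the remainder, we check that larger coefficients are impossible. As in
\cite{bm} we test with pairs such that $u_1=-2u_2$; the profile is Moser's truncated logarithm \cite{mos}.

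\begin{pro}\label{p:sharp}
If $\rho_i>4\pi\beta_i$ for at least one $i$, then $J_\rho$ is not bounded below on $H^1(\Sg)^2$.
\end{pro}

\begin{proof}
By symmetry let $i=1$, and write $\beta=\beta_1$. There is a point $p$ near which
$\wt h_1\simeq d(\cdot,p)^{2\beta-2}$: take a $p_j$ with the least $\alpha_{1,j}$ if $\beta<1$, and any
non-singular point if $\beta=1$. Fix a small conformal disk $D$ at $p$. For $t>0$ let
$\psi=\min\{t,-\log|z|\}$ in $D$ and $\psi=0$ elsewhere, and set $u_1=4\beta\psi$, $u_2=-2\beta\psi$. Then
$0\le\ov\psi\le C$, because $\log|z|$ is integrable, and
\[
\int_\Sg Q(u_1,u_2)\dV=4\beta^2\int_\Sg|\n\psi|^2\dV=8\pi\beta^2t.
\]
Moreover
\[
\int_\Sg\wt h_1e^{u_1}\dV\ge e^{4\beta t}\int_{\{|z|<e^{-t}\}}\wt h_1\dV\ge\frac{e^{2\beta t}}C,
\]
while $\int_\Sg\wt h_2e^{u_2}\dV$ stays between the positive numbers $\int_{\Sg\setminus D}\wt h_2\dV$ and
$\int_\Sg\wt h_2\dV$. Consequently
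$J_\rho(u_1,u_2)\le2\beta(4\pi\beta-\rho_1)t+O(1)\to-\infty$ as $t\to+\infty$.
\end{proof}

\section{The optimal inequality}\label{s:opt}

\noindent A bounded perturbation of $(u_1,u_2)$ changes each term of Proposition \ref{p:rem} by a bounded
amount, with the exception of the energy. We choose one that lowers the energy by the size of the remainder.

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $\ov{u_1}=\ov{u_2}=0$. Let $\phi$ be the potential of
$f=4\pi\operatorname{sign}(u_1-u_2)$. As $|f|\le4\pi$, \eqref{eq:pot} gives
\[
\|\phi\|_{L^\infty}+\|\n\phi\|_{L^2}\le C,\qquad
\int_\Sg\n\phi\cdot\n(u_1-u_2)\dV=4\pi\int_\Sg|u_1-u_2|\dV,
\]
with $C$ independent of $u_1,u_2$. The functions $w_1=u_1-\phi$ and $w_2=u_2+\phi$ have zero mean, and
\[
Q(w_1,w_2)=Q(u_1,u_2)-\frac13\n\phi\cdot\n(u_1-u_2)+\frac13|\n\phi|^2.
\]
Integrating,
\begin{equation}\label{eq:gain}
\int_\Sg Q(w_1,w_2)\dV\le\int_\Sg Q(u_1,u_2)\dV-\frac{4\pi}3\int_\Sg|u_1-u_2|\dV+C.
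\end{equation}
Since $|w_i-u_i|\le C$, Proposition \ref{p:rem} for $(w_1,w_2)$ and \eqref{eq:gain} now give
\begin{align*}
4\pi\sum_{i=1}^2\beta_i\log\int_\Sg\wt h_ie^{u_i}\dV
&\le4\pi\sum_{i=1}^2\beta_i\log\int_\Sg\wt h_ie^{w_i}\dV+C\\
&\le\int_\Sg Q(w_1,w_2)\dV+\frac{4\pi}3\int_\Sg|w_1-w_2|\dV+C\\
&\le\int_\Sg Q(u_1,u_2)\dV+C.
\end{align*}
This is \eqref{eq:main}. The coefficients are optimal by Proposition \ref{p:sharp}.
\end{proof}

\begin{rem}
The method also gives the inequality of \cite{bat} for $N$ components. Let $(a_{ij})$ be a symmetric
positive definite $N\times N$ matrix with $a_{ij}\le0$ for $i\ne j$, let $(a^{ij})$ be its inverse, and let
$\wt h_i$, $\beta_i$ be as above for $1\le i\le N$. Then, for $u_i\in H^1(\Sg)$ with zero mean,
\begin{equation}\label{eq:N}
\sum_{i=1}^N\frac{8\pi\beta_i}{a_{ii}}\log\int_\Sg\wt h_ie^{u_i}\dV\le
\frac12\sum_{i,j=1}^Na^{ij}\int_\Sg\n u_i\cdot\n u_j\dV+C,
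\end{equation}
where constants may now depend on the matrix.

To see this, choose a basis $e_1,\dots,e_N$ of $\R^N$ with $e_i\cdot e_j=a_{ij}$, and an orthogonal basis
$e_1',\dots,e_N'$ with $|e_i'|=|e_i|$. Define $X:\Sg\to\R^N$ by $X\cdot e_i=u_i$, so that the energy in
\eqref{eq:N} is $\frac12\int_\Sg|\n X|^2\dV$. Because $e_i\cdot e_j\le0$ for $i\ne j$, the map
$te_i\mapsto te_i'$ ($t\ge0$, $1\le i\le N$) is $1$-Lipschitz. By Kirszbraun's theorem \cite{kir}, every
$1$-Lipschitz map from a subset of $\R^N$ to $\R^N$ has a $1$-Lipschitz extension to $\R^N$; let $\Phi$ be
such an extension. Expanding $|\Phi(x)-te_i'|^2\le|x-te_i|^2$ and letting $t\to+\infty$, we find
$\Phi(x)\cdot e_i'\ge x\cdot e_i$. The functions $v_i=\Phi(X)\cdot e_i'$ thus satisfy
\[
u_i\le v_i\le|e_i|\,|X|,\qquad\sum_{i=1}^N\frac{|\n v_i|^2}{a_{ii}}=|\n(\Phi\circ X)|^2\le|\n X|^2.
\]
Theorem \ref{t:scalar} then gives \eqref{eq:N} with a remainder $K\int_\Sg|X|\dV$, for a fixed constant
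$K$. Apply this estimate to $X-\phi$, where $\phi$ is the componentwise potential of $KX/|X|$ (taken to be
$0$ where $X=0$). By \eqref{eq:pot}, $\|\phi\|_{L^\infty}+\|\n\phi\|_{L^2}\le C$ and
$\int_\Sg\n\phi\cdot\n X\dV=K\int_\Sg|X|\dV$, so the remainder cancels and \eqref{eq:N} follows.
\end{rem}

\begin{thebibliography}{99}

\bibitem{as}
Adimurthi and K.~Sandeep.
\newblock A singular Moser-Trudinger embedding and its applications.
\newblock {\em NoDEA Nonlinear Differential Equations Appl.}, 13:585--603, 2007.

\bibitem{bat}
L.~Battaglia.
\newblock Moser-Trudinger inequalities for singular Liouville systems.
\newblock {\em Math. Z.}, 282:1169--1190, 2016.

\bibitem{bm}
L.~Battaglia and A.~Malchiodi.
\newblock A Moser-Trudinger inequality for the singular Toda system.
\newblock {\em Bull. Inst. Math. Acad. Sin. (N.S.)}, 9:1--23, 2014.

\bibitem{chen}
W.~X. Chen.
\newblock A Tr\"udinger inequality on surfaces with conical singularities.
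\newblock {\em Proc. Amer. Math. Soc.}, 108:821--832, 1990.

\bibitem{dl}
M.~Dong and G.~Lu.
\newblock Best constants and existence of maximizers for weighted Moser-Trudinger inequalities.
\newblock arXiv:1504.04847, 2015.

\bibitem{fon}
L.~Fontana.
\newblock Sharp borderline Sobolev inequalities on compact Riemannian manifolds.
\newblock {\em Comment. Math. Helv.}, 68:415--454, 1993.

\bibitem{jw}
J.~Jost and G.~Wang.
\newblock Analytic aspects of the Toda system. I. A Moser-Trudinger inequality.
\newblock {\em Comm. Pure Appl. Math.}, 54:1289--1319, 2001.

\bibitem{kir}
M.~D. Kirszbraun.
\newblock \"Uber die zusammenziehende und Lipschitzsche Transformationen.
\newblock {\em Fund. Math.}, 22:77--108, 1934.

\bibitem{lwz}
C.-S. Lin, J.~Wei, and L.~Zhang.
\newblock Classification of blowup limits for $SU(3)$ singular Toda systems.
\newblock {\em Anal. PDE}, 8:807--837, 2015.

\bibitem{lsw}
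Y.~Luo, L.~Sun, and G.~Wang.
\newblock A flow approach to the Toda system.
\newblock arXiv:2602.20707, 2026.

\bibitem{mos}
J.~Moser.
\newblock A sharp form of an inequality by N. Trudinger.
\newblock {\em Indiana Univ. Math. J.}, 20:1077--1092, 1970/71.

\bibitem{sw1}
I.~Shafrir and G.~Wolansky.
\newblock Moser-Trudinger and logarithmic HLS inequalities for systems.
\newblock {\em J. Eur. Math. Soc.}, 7:413--448, 2005.

\bibitem{sw2}
I.~Shafrir and G.~Wolansky.
\newblock The logarithmic HLS inequality for systems on compact manifolds.
\newblock {\em J. Funct. Anal.}, 227:200--226, 2005.

\bibitem{tar}
G.~Tarantello.
\newblock {\em Selfdual gauge field vortices. An analytical approach}.
\newblock Birkh\"auser, Boston, 2008.

\bibitem{tro}
M.~Troyanov.
\newblock Prescribing curvature on compact surfaces with conical singularities.
\newblock {\em Trans. Amer. Math. Soc.}, 324:793--821, 1991.

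\bibitem{tru}
N.~S. Trudinger.
\newblock On imbeddings into Orlicz spaces and some applications.
\newblock {\em J. Math. Mech.}, 17:473--483, 1967.

\bibitem{yang}
Y.~Yang.
\newblock {\em Solitons in field theory and nonlinear analysis}.
\newblock Springer, New York, 2001.

\end{thebibliography}

\end{document}
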